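# Basic and invariant differential forms without loss of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group act properly and isometrically on $M$, with a section $\Sigma$. Michor proved that smooth basic forms on $M$ correspond to smooth forms on $\Sigma$ invariant under the generalized Weyl group. We show that this holds with no loss of regularity in the classes $C^r$, in Hölder classes, and in Denjoy–Carleman classes, quasianalytic or not. We also remove horizontality: in each class, all invariant forms and tensor fields are described by their values along $\Sigma$, subject to explicit conditions in codimension one. For basic forms on polar representations we obtain $C^r$-estimates whose constants do not depend on the representation. They extend Michor's theorem to the non-proper action of the unitary group on Hilbert–Schmidt operators.

**Table of contents**

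1. Introduction
2. Basic and invariant differential forms
3. Representations
4. Proof of the main theorem
5. Estimates independent of the dimension

## 1. Introduction

Let a Lie group $G$ act properly and isometrically on $M$. A closed connected submanifold $\Sigma$ which crosses all orbits, always at right angles, is called a section. Palais and Terng [14] identified the smooth invariant functions on $M$ with the smooth functions on $\Sigma$ invariant under the generalized Weyl group $W$. Michor [11] proved
$$\Omega^p_{\rm hor}(M)^G\cong\Omega^p(\Sigma)^W$$
under a hypothesis on the slice representations, which he removed in [12]. Brion [4] gave an algebraic generalization, and Alexandrino and Gorodski [1] treated foliations with sections. Mendes [10] studied which tensor fields on $\Sigma$ are pullbacks of invariant ones on $M$.

Michor's proof expresses a form through invariant polynomials and their differentials, and this step costs derivatives. Rainer [16] carried it out in Denjoy–Carleman classes and obtained extensions in a larger class. For example, a $(1+\delta)$-Gevrey form is shown there to have a $(1+m\delta)$-Gevrey extension, with an integer $m$ depending on the action. For functions of symmetric matrices, finite differentiability without loss goes back to Ball [2] and Sylvester [18].

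We improve Michor's theorem in three ways.

- No regularity is lost, in any of the classes listed in 2.2.
- Horizontality is not needed. Theorem 2.4 describes the invariant sections of every equivariant vector bundle by conditions at the walls of $\Sigma$. For basic forms these conditions hold automatically.
- For basic forms on polar representations, the $r$-th derivative of the extension is bounded by that of the form on $\Sigma$, with a constant depending only on $r$ and $p$. For functions and $r\ge2$ the constant is $r-1$. See 5.1, and 5.4 for an infinite dimensional consequence.

Conditions at the walls were known for smooth tensors in cohomogeneity one [7], [19], and for polynomial covariants of adjoint representations [5], [9]. Oda [13] treats covariants of isotropy representations of symmetric spaces. Our method is to compute derivatives transversal to $\Sigma$ as divided differences, as is familiar for matrices from [2], [18]. The integral formula in 5.3 is inspired by Stahl's use of the spectral curve [17] and by Heinävaara's measures [8], which concern trace functions of Hermitian matrices.

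## 2. Basic and invariant differential forms

**2.1. Sections.** Let $M$ be a connected complete Riemannian manifold with a proper isometric action of $G$ and a section $\Sigma$. Let $N$ and $Z$ be the subgroups which preserve $\Sigma$ and fix it pointwise, respectively, and put $W=N/Z$. We write $V_x=T_x(G.x)^\perp$, $N_x=N\cap G_x$, and $G_x^0$ for the identity component of $G_x$. A point is *regular* if its orbit has maximal dimension. We use the following facts from [14], [15].

1. $\Sigma$ is totally geodesic. Regular points are dense in $M$ and in $\Sigma$, and $V_x=T_x\Sigma$ for regular $x\in\Sigma$.
2. For $x\in\Sigma$, the representations of $G_x$ and $G_x^0$ on $V_x$ have the section $T_x\Sigma$. Its normalizer in $G_x$ is $N_x$.
3. For $x\in\Sigma$ we have $G.x\cap\Sigma=N.x$ and $G_x=N_xG_x^0$.

A form is *horizontal* if its contraction with every vector tangent to an orbit vanishes, and *basic* if it is also invariant.

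Let $E\to M$ be a $G$-vector bundle with an invariant connection $\nabla$, for example $\Lambda^pT^*M$ with the Levi-Civita connection. To avoid a clash of words, sections of $E$ are called *fields*.

**2.2. Classes of regularity.** The letter $\mathcal C$ denotes one of the following classes.

(a) $C^r$, where $0\le r\le\infty$.

(b) $C^{r,\varpi}$, where $0\le r<\infty$ and $\varpi\ne0$ is a continuous increasing concave function with $\varpi(0)=0$. The $r$-th derivatives are required to have, locally, a multiple of $\varpi$ as modulus of continuity.

(c) The Denjoy–Carleman classes $C^{\{L\}}$ and $C^{(L)}$. Here $L$ is a logarithmically convex sequence with $1=L_0\le L_1$. On each compact set one requires $|D^kf|\le Ch^kk!L_k$ for all $k$, for some $h>0$ in the first case and for every $h>0$ in the second, with $C$ depending on $h$. For $C^{(L)}$ we assume $L_k^{1/k}\to\infty$.

We call $r$ the *order* of the class, and put $r=\infty$ in case (c). In that case the manifold, action, metric, bundle and connection are assumed real analytic. The classes (c) are stable under analytic changes of coordinates and frames. The choice $L_k=1$ gives the real analytic class.

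**2.3. Wall points.** We call $y\in\Sigma$ a *wall point* if $V_y=F_y\oplus U_y$, where $G_y^0$ fixes $F_y$, is transitive on the unit sphere of $U_y$, and $\dim U_y\ge2$. Then $T_y\Sigma=F_y\oplus\mathbb R\nu$ for a unit vector $\nu\in U_y$. The stabilizer of $\nu$ in $G_y^0$ lies in $Z$.

So each $e\in E_y$ fixed by $Z$ defines a map
$$g\nu\mapsto ge\qquad(g\in G_y^0)$$
from the unit sphere of $U_y$ to $E_y$. We write $\deg e\le j$ if this map is the restriction of a polynomial map of degree at most $j$. This is a linear condition on $e$.

For a field $s$ along $\Sigma$, let $\nabla^j_\nu s(y)$ be its $j$-th covariant derivative along the geodesic $t\mapsto\exp_y(t\nu)$ at $t=0$.

**2.4. Main Theorem.** *In the situation of 2.1, let $\mathcal C$ be any class from 2.2, of order $r$.*

**(1)** *For each $p$, pullback to $\Sigma$ is an isomorphism*
$$\Omega^p_{{\rm hor},\,\mathcal C}(M)^G\xrightarrow{\ \cong\ }\Omega^p_{\mathcal C}(\Sigma)^W$$
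*from the basic forms of class $\mathcal C$ onto the $W$-invariant forms of class $\mathcal C$.*

**(2)** *Restriction is an isomorphism from the $G$-invariant fields of $E$ of class $\mathcal C$ onto the $N$-invariant fields $s$ of $E|\Sigma$ of class $\mathcal C$ which satisfy*
$$\deg\nabla_\nu^js(y)\le j\qquad\text{for all wall points $y$ and all integers }0\le j\le r.\tag{W}$$

For $E=\Lambda^pT^*M$, part (2) describes all invariant forms. Condition (W) is then a real restriction. For $U(2)$ acting on $\mathbb C^2$ with $\Sigma=\mathbb R\nu$, the constant field $\nu^\flat\wedge(i\nu)^\flat$ is $N$-invariant but violates (W) for $j=0$.

## 3. Representations

**3.1. Roots.** In this section $G$ is compact, and $V$ is an orthogonal representation with a linear section $\Sigma$, that is, a polar representation. Let $E$ be a finite dimensional orthogonal $G$-module and $\mathbb B\subset V$ an open ball centered at $0$.

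Multilinear maps carry the operator norm. For symmetric ones it is attained on the diagonal [3]. We write $\|f\|_R$ for the supremum of $|f(x)|$ over the points of the domain of $f$ with $|x|\le R$.

Let $\mathfrak z$ be the Lie algebra of $Z$. For $v\in\Sigma$ define $L_v:\mathfrak g/\mathfrak z\to\Sigma^\perp$ by $L_v\xi=\xi v$. If $x_0$ is regular, then $L_{x_0}$ is invertible, and the maps $-L_vL_{x_0}^{-1}$ are the shape operators of $G.x_0$. They commute because the normal bundle is flat.

Diagonalizing them simultaneously gives an orthogonal decomposition $V=\Sigma\oplus\bigoplus_\alpha V_\alpha$. It also gives pairwise non-proportional unit vectors $\nu_\alpha\in\Sigma$ and linear maps $V_\alpha\ni B\mapsto\xi_B\in\mathfrak g$ with
$$\xi_Bx=\ell_\alpha(x)B\quad(x\in\Sigma),\qquad \ell_\alpha=\langle\nu_\alpha,\cdot\,\rangle,\qquad\mathfrak g=\mathfrak z\oplus\bigoplus_\alpha\xi(V_\alpha).$$
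Put $H_\alpha=\ker\ell_\alpha\subset\Sigma$. For $x\in\Sigma$ it follows that
$$V_x=\Sigma\oplus\bigoplus_{x\in H_\alpha}V_\alpha,\qquad\mathfrak g_x=\mathfrak z\oplus\bigoplus_{x\in H_\alpha}\xi(V_\alpha).\tag1$$
So a point lying on exactly one $H_\alpha$ is a wall point. The non-regular points of $V$ form the semialgebraic set $\bigcup G.H_\alpha$, which has codimension at least $2$. Hence the segments consisting of regular points are dense among all segments.

A map $\Psi$ from an open subset of $V$ to $E$ is *$\mathfrak g$-equivariant* if $D\Psi(X)(\xi X)=\xi\Psi(X)$ for all $\xi\in\mathfrak g$. Its derivatives $D^k\Psi$ are then $\mathfrak g$-equivariant too, with values in the module of $k$-linear maps $V^k\to E$. Therefore $T_k=D^k\Psi|\Sigma$ satisfies
$$T_{k+1}(B)=\partial_BT_k\quad(B\in\Sigma),\qquad\ell_\alpha\, T_{k+1}(B)=\xi_B.T_k\quad(B\in V_\alpha).\tag2$$
If $\xi_B.T_k$ vanishes on $H_\alpha\cap\mathbb B$ and $T_k$ is $C^1$ on $\Sigma\cap\mathbb B$, the second equation is solved by
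$$T_{k+1}(x)(B)=\xi_B.\int_0^1(\partial_{\nu_\alpha}T_k)\big(x-\tau\ell_\alpha(x)\nu_\alpha\big)\,d\tau.\tag3$$

**3.2. Lemma.** *Let $T:\Sigma\cap\mathbb B\to E$ be continuous and $N$-equivariant. Suppose that $\xi_B.T=0$ on $H_\alpha$ for all $\alpha$ and all $B\in V_\alpha$. Then $T$ extends to a unique continuous $G$-equivariant map $\tilde T:\mathbb B\to E$. If $T$ has the modulus of continuity $\varpi$, then $\tilde T$ has the modulus $c\varpi$, with $c$ depending only on $V$ and $E$.*

*Proof.* By 3.1(1) and 2.1(3), $T(x)$ is fixed by $G_x$, and $\tilde T(gx)=gT(x)$ is well defined. It is continuous because $G\times\Sigma\to V$ is proper and surjective.

For the last assertion, let $c$ denote various constants. Comparing $x$ with its projection to $H_\alpha$ gives
$$|\xi_B.T(x)|\le c|B|\,\varpi(|\ell_\alpha(x)|)\qquad(B\in V_\alpha).$$

It suffices to treat a segment $X(t)$, $0\le t\le1$, of length $\delta$, consisting of regular points. Lift it smoothly as $X(t)=g(t)x(t)$ with $x(t)\in\Sigma$. Write $g^{-1}X'=B_0+\sum B_\alpha$. Then $x'=B_0$, so $|x(t)-x(0)|\le\delta$, and
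$$g^{-1}g'\equiv\sum_\alpha\xi_{B_\alpha}/\ell_\alpha(x)\pmod{\mathfrak z}.$$

There is $y\in\Sigma\cap\mathbb B$ with $|y-x(0)|\le c\delta$ such that, for each $\alpha$,
$$\ell_\alpha(y)=0\quad\text{or}\quad|\ell_\alpha(y)|\ge2\big(|y-x(0)|+\delta\big).$$
To find it, start with $y=x(0)$. If some $\alpha$ violates the condition, project $y$ orthogonally to the intersection of $H_\alpha$ with all hyperplanes $H_\beta$ containing $y$. This moves $y$ by at most $c|\ell_\alpha(y)|$, and it can happen at most $\dim\Sigma$ times.

If $\ell_\alpha(y)\neq0$, then $|\ell_\alpha(x(t))|\ge|\ell_\alpha(y)|/2\ge\delta$. Since $\varpi(t)/t$ decreases,
$$\Big|\frac d{dt}\,g(t)T(y)\Big|\le c\,\delta\sum_{\ell_\alpha(y)\ne0}\frac{\varpi(|\ell_\alpha(y)|)}{|\ell_\alpha(y)|}\le c\,\varpi(\delta).$$
Also $|\tilde T(X(t))-g(t)T(y)|=|T(x(t))-T(y)|\le c\,\varpi(\delta)$. The two estimates give the assertion. ∎

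**3.3. Theorem.** *Let $r<\infty$, and let $\varphi:\Sigma\cap\mathbb B\to E$ be $N$-equivariant and of class $C^r$. Suppose that for each $y\in\Sigma\cap\mathbb B$ lying on exactly one $H_\alpha$ there is a smooth $\mathfrak g$-equivariant map $\Psi_y$, defined near $y$ in $V$, such that $\Psi_y|\Sigma$ and $\varphi$ have the same $r$-jet at $y$.*

*Then $\varphi$ extends to a unique $G$-equivariant $C^r$-map $\Phi:\mathbb B\to E$. If $\varphi$ is of class $C^{r,\varpi}$, so is $\Phi$.*

*Proof.* On the regular set, $\Phi(gx)=g\varphi(x)$ is well defined by 2.1(3). It is $C^r$ there, because $G\times\Sigma\to V$ is a submersion at regular points. Put $T_k=D^k\Phi|\Sigma$ on the regular part of $\Sigma\cap\mathbb B$. We prove the following by induction on $k\le r$.

**Claim.** *$T_k$ extends to a $C^{r-k}$-map on $\Sigma\cap\mathbb B$. At each $y$ as in the theorem, it has the same $(r-k)$-jet as $D^k\Psi_y|\Sigma$.*

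For $k=0$ this is the hypothesis. Suppose it holds for $k$. If $B\in V_\alpha$ and $y$ lies on $H_\alpha$ only, then $\xi_By=0$. Hence
$$\xi_B.T_k(y)=\xi_B.D^k\Psi_y(y)=0.$$
Such points are dense in $H_\alpha\cap\mathbb B$, so
$$\xi_B.T_k=0\quad\text{on }H_\alpha\cap\mathbb B.\tag1$$

If $k<r$, formulas 3.1(2) and 3.1(3) now extend $T_{k+1}$ to a map of class $C^{r-k-1}$. The equations 3.1(2) determine the $(r-k-1)$-jet of $T_{k+1}$ at any point from the $(r-k)$-jet of $T_k$, since multiplication by $\ell_\alpha$ is injective on polynomials. The derivatives of $\Psi_y$ satisfy the same equations. This proves the claim, and (1) holds for all $k\le r$.

Each $T_k$ is $N$-equivariant by continuity. By 3.2 it extends to a continuous equivariant map $\tilde T_k$ on $\mathbb B$, equal to $D^k\Phi$ on the regular set. For $k<r$, the identity
$$\tilde T_k(X+B)-\tilde T_k(X)=\int_0^1\tilde T_{k+1}(X+tB)(B)\,dt$$
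holds on regular segments, hence on all segments. So $\tilde T_0$ is $C^r$.

If $\varphi$ is $C^{r,\varpi}$, then 3.1(3) shows inductively that $T_k$ is $C^{r-k,\varpi}$. Apply 3.2 to $T_r$ on smaller balls. ∎

The recursion 3.1(3) gives constants which grow factorially with $r$. For the classes 2.2(c) we need exponential growth.

**3.4. Theorem.** *There is a constant $c$, depending only on $V$ and $E$, with the following property. If $\Phi:\mathbb B\to E$ is smooth and equivariant and $\varphi=\Phi|\Sigma$, then*
$$\|D^r\Phi\|_R\le c^r\,\|D^r\varphi\|_R$$
*for all $r\ge0$ and all $R>0$ smaller than the radius of $\mathbb B$.*

*Proof.* We may assume that $G$ is connected. We use induction on $\dim V-\dim V^G$, the case $V=V^G$ being trivial.

Write $V=V^G\oplus V'$. Derivatives of $\Phi$ in directions from $V^G$ are again equivariant. So if the estimate holds for $V'$ with constant $c$, splitting each of the $r$ arguments gives it for $V$ with constant $1+c$. We may therefore assume $V^G=0$.

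Let $r\ge1$. By equivariance, scaling and continuity, it suffices to bound $D^r\Phi(x)$ for $x\in\Sigma$ with $|x|=1$, assuming $\|D^r\varphi\|_1\le1$. The Taylor polynomial of $\Phi$ at $0$ of order $r-1$ is equivariant, and subtracting it changes no derivative of order $r$. After this subtraction,
$$\|D^k\varphi\|_1\le\frac1{(r-k)!}\qquad(0\le k\le r).$$

Fix a unit vector $x_0\in\Sigma$. The polar representation of $G^0_{x_0}$ on $V_{x_0}$ has the section $\Sigma$ and fixes $x_0$, so the induction hypothesis applies to it. Thus $\Psi=\Phi|V_{x_0}$ satisfies
$$\|D^k\Psi\|_1\le \frac{c_1^k}{(r-k)!},$$
with $c_1$ depending only on $x_0$.

Let $\mathfrak m$ be a complement of $\mathfrak g_{x_0}$ in $\mathfrak g$. The map $(\xi,Y)\mapsto\exp(\xi)Y$ from $\mathfrak m\times V_{x_0}$ to $V$ is an analytic local diffeomorphism at $(0,x_0)$. Near $x_0$ we therefore have
$$\Phi(X)=\gamma(X)\Psi(\rho(X)),$$
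where $\gamma$ and $\rho$ are analytic, independent of $\Phi$, and $\gamma=1$, $\rho=\mathrm{id}$ on $V_{x_0}$. Choose $\varepsilon>0$ so that their holomorphic extensions satisfy
$$|\gamma(x+tB)|\le2,\qquad|\rho(x+tB)-x|\le\tfrac12$$
for all $x\in\Sigma$ near $x_0$, all unit vectors $B\in V$, and all complex $t$ with $|t|\le\varepsilon$.

To compute $D^r\Phi(x)$ we may replace $\Psi$ by its Taylor polynomial of order $r$ at $x$. Cauchy's estimate in $t$ then gives, for $|x|=1$,
$$|D^r\Phi(x)(B^r)|\le2\,r!\,\varepsilon^{-r}\sum_{k=0}^r\frac{c_1^k}{k!\,(r-k)!}=2\Big(\frac{1+c_1}\varepsilon\Big)^r.$$
Finitely many such neighborhoods cover the unit sphere of $\Sigma$. ∎

## 4. Proof of the main theorem

We return to the situation of 2.4.

**4.1. Necessity of (W).** Restriction of invariant fields to $\Sigma$ is injective, since $G.\Sigma=M$. If $s$ is an invariant $C^j$-field on $M$, then $u\mapsto\nabla^j_us(y)$ is a $G_y^0$-equivariant homogeneous polynomial of degree $j$ on $U_y$. Hence (W) holds.

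**4.2. Lemma.** *Let $s$ be an $N$-invariant $C^k$-field of $E|\Sigma$, $k<\infty$, satisfying (W) for $j\le k$. Let $y$ be a wall point. Then there is a smooth $\mathfrak g$-invariant field near $y$ in $M$ whose restriction to $\Sigma$ has the same $k$-jet at $y$ as $s$.*

*Proof.* For small $w\in F_y$ put $y_w=\exp_yw$. Let $P_w$ be parallel transport from $y$ to $y_w$ along the radial geodesic, in $TM$ and in $E$. It commutes with $G_y^0$, which is also the identity component of $G_{y_w}$. It preserves $T\Sigma$, and so maps $V_y=G_y^0.T_y\Sigma$ onto $V_{y_w}$. Thus $y_w$ is a wall point with normal vector $P_w\nu$.

The map
$$\chi(w,u)=\exp_{y_w}(P_wu)\qquad(w\in F_y,\ u\in U_y)$$
is $G_y^0$-equivariant. Near $0$ it parametrizes a transversal to the orbit $G.y$, and $(w,t)\mapsto\chi(w,t\nu)$ is a chart of $\Sigma$. Trivialize $E$ along $\chi$ by parallel transport, first to $y_w$ and then along the geodesic with velocity $P_wu$. This trivialization is equivariant too.

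Now $s$ becomes a map $\varphi(w,t)$ into $E_y$. Condition (W) at the points $y_w$ says that $\deg\partial_t^j\varphi(w,0)\le j$. So the Taylor polynomial of $\varphi$ of order $k$ is
$$\sum w^\beta t^je_{\beta j},\qquad\deg e_{\beta j}\le j.$$

Choose $g_0\in G_y^0$ with $g_0\nu=-\nu$. Then $g_0\in N$, so $g_0e_{\beta j}=(-1)^je_{\beta j}$. The map $g\nu\mapsto ge_{\beta j}$ on the sphere therefore has parity $(-1)^j$. Being polynomial of degree at most $j$, it is the restriction of a homogeneous polynomial $h_{\beta j}$ of degree $j$, which is necessarily equivariant.

The map $\sum w^\beta h_{\beta j}(u)$ is $G_y^0$-equivariant. Since $G\times_{G_y^0}V_y\to M$, $[g,v]\mapsto g\chi(v)$, is a local diffeomorphism at $[1,0]$, this map defines the required field. ∎

**4.3. Proof of 2.4(2).** Let $s$ be $N$-invariant, of class $\mathcal C$, and satisfy (W). On the regular set define $\tilde s(gx)=gs(x)$, using 2.1(3).

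Fix $x\in\Sigma$ and a small ball $\mathbb B\subset V_x$, so that $\exp_x\mathbb B$ is a slice. Trivialize $E$ over the slice by radial parallel transport. Invariant fields of class $\mathcal C$ on the tube $G.\exp_x\mathbb B$ then correspond to $G_x$-equivariant maps $\mathbb B\to E_x$ of class $\mathcal C$. The field $s$ gives an $N_x$-equivariant map
$$\varphi:T_x\Sigma\cap\mathbb B\to E_x$$
of class $\mathcal C$.

The slice representation of $V_x$ at $v\in T_x\Sigma\cap\mathbb B$ is equivalent to that of $M$ at $\exp_xv$. So wall points correspond to wall points. The fields from 4.2, restricted to the slice, show that $\varphi$ satisfies the hypothesis of 3.3 for every finite order at most $r$.

Theorem 3.3 gives an equivariant extension $\Phi$, which is of class $\mathcal C$ in the cases 2.2(a) and (b). In case (c) it is smooth, and 3.4 turns each bound $Ch^kk!L_k$ for $D^k\varphi$ into the bound $C(ch)^kk!L_k$ for $D^k\Phi$. So $\Phi$ is of class $\mathcal C$ in this case too.

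The resulting field on the tube agrees with $\tilde s$ at regular points. By density these local fields fit together to an invariant field of class $\mathcal C$ on $M$, which restricts to $s$. No partition of unity is needed. ∎

**4.4. Proof of 2.4(1).** Take $E=\Lambda^pT^*M$. Identify $\Lambda^pT^*\Sigma$ with the subbundle of $E|\Sigma$ consisting of the forms which kill $T\Sigma^\perp$. This subbundle is parallel because $\Sigma$ is totally geodesic.

By 2.1(1) and density, a continuous invariant form is horizontal exactly when its values along $\Sigma$ lie in this subbundle. So it remains to check that every $W$-invariant form $\omega$ on $\Sigma$ of class $\mathcal C$ satisfies (W).

At a wall point $y$ we have
$$\nabla^j_\nu\omega(y)=\eta_0+\nu^\flat\wedge\eta_1,\qquad\eta_0,\eta_1\in\Lambda F_y^*.$$
The associated map on the sphere is $u\mapsto\eta_0+u^\flat\wedge\eta_1$, of degree at most $1$. This settles $j\ge1$. For $j=0$, invariance under the element $g_0$ from 4.2 gives $\eta_1=0$. ∎

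## 5. Estimates independent of the dimension

**5.1. Theorem.** *Let $V$ be any polar representation of a compact Lie group, with section $i:\Sigma\to V$.*

**(1)** *If $\omega$ is a smooth basic $p$-form on $V$ and $n=r+p\ge1$, then for all $R$*
$$\|D^r\omega\|_R\le(6n)^{4n}\,\|D^r(i^*\omega)\|_R.$$

**(2)** *If $f$ is a smooth invariant function on $V$ and $r\ge2$, then*
$$\sup_V|D^rf|\le(r-1)\sup_\Sigma|D^r(i^*f)|.$$

**5.2. Proof of 5.1(1).** We may assume that $G$ is connected. Then a form is basic exactly when it and its exterior derivative are horizontal, which depends only on the orbits. By Dadok [6], these are the orbits of the sum of a trivial representation and the isotropy representation $\mathfrak p$ of a symmetric space of noncompact type. We replace $G$ by that isotropy group. The $\nu_\alpha$ are then the directions of the restricted roots.

*Step 1: a bound in terms of the number of roots.* Let $\beta\in\Sigma$ be a restricted root and $B\in\mathfrak p_\beta$ a unit vector. Choose $\xi_B$ in the root space $\mathfrak k_\beta$. Then $\xi_B,B,\beta$ span a copy of $\mathfrak{sl}_2$, in whose complexification $\xi_B$ is conjugate to $\sqrt{-1}\,\beta/|\beta|^2$. Cartan integers are at most $4$ in absolute value, so the skew operator $\xi_B$ has norm at most $2$ on $V$. Each $V_\alpha$ is the sum of at most two root spaces, so
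$$|\xi_B|\le3|B|\qquad(B\in V_\alpha).$$

Let $m$ be the number of hyperplanes $H_\alpha$. Put $T_k=D^k\omega|\Sigma$, which takes values in $(k+p)$-linear forms on $V$, and $a_k=\|D^{r-k}T_k\|_R$. The maps $x\mapsto x-\tau\ell_\alpha(x)\nu_\alpha$ are linear of norm at most $1$. Hence 3.1(2) and 3.1(3) give
$$a_{k+1}\le\big(1+3(k+p)\sqrt m\big)a_k.\tag1$$
By horizontality $a_0=\|D^r(i^*\omega)\|_R$.

*Step 2: components.* Fix $x\in\Sigma$ with $|x|\le R$, and regard $T=D^r\omega(x)$ as an $n$-linear form. Put $V_0=\Sigma$. Decompose each argument as $B_j=\sum_\alpha B_{j,\alpha}$, where now $\alpha=0$ is allowed, and consider one term
$$T(B_{1,\alpha_1},\dots,B_{n,\alpha_n}).$$

Let $y$ be a generic point of the intersection of the $H_{\alpha_j}$ with $\alpha_j\ne0$. All arguments of this term lie in $V_y$, and the pullback of $\omega$ to $V_y$ is basic for $G_y^0$. The hyperplanes through $y$ belong to a root system of rank at most $n$, so there are at most $2n^2$ of them. Applying (1) to $V_y$ gives
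$$|T(B_{1,\alpha_1},\dots,B_{n,\alpha_n})|\le(6n^2)^n\,a_0\prod_j|B_{j,\alpha_j}|.\tag2$$

We claim that the term vanishes if some $\nu_{\alpha_j}$ is not in the span of the others. Take $y$ generic in the intersection of the other hyperplanes. Then $w=B_{j,\alpha_j}$ is orthogonal to $V_y$, while all other arguments lie in $V_y$.

Each regular point $X\in V_y$ lies on a section $g\Sigma\subset V_y$, with $g\in G_y^0$. So $w$ is tangent to the orbit of $X$. By density, $i_w\omega$ and $i_wd\omega$ vanish at all points of $V_y$. Consequently
$$\partial_w\omega=i_wd\omega+di_w\omega$$
pulls back to zero on $V_y$. Differentiating along $V_y$ proves the claim, whether $w$ is a form argument or a direction of differentiation.

*Step 3: summation.* Write each classical irreducible factor of the root system in its usual coordinates, with root directions $e_a\pm e_b$ or $e_a$, and introduce one label for each coordinate. Introduce a single label for each exceptional factor. Each $\alpha\neq0$ then has a support consisting of one or two labels, and at most $120$ of the $\alpha$ have the same support.

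By Step 2, a term can be nonzero only if every label which occurs lies in the supports of $\alpha_j$ for at least two indices $j$. Put
$$f_j(a,b)=\sum_{\operatorname{supp}\alpha=\{a,b\}}|B_{j,\alpha}|,$$
where $a=b$ is allowed. Then $\|f_j\|_{\ell^2}\le16|B_j|$.

Sort the terms by the set of indices $j$ with $\alpha_j=0$ and by the pattern of equalities among the labels $a_j,b_j$ of the other indices. There are at most $2^n(2n)^{2n}$ cases. In each case we must bound a sum of products $\prod f_j(a_j,b_j)$ in which every summation variable occurs in at least two factors.

For $q\ge2$ nonnegative sequences, Hölder's inequality gives
$$\sum_a g_1(a)\cdots g_q(a)\le\prod_i\|g_i\|_{\ell^2}.$$
Applying this to one variable after another bounds the sum by $\prod\|f_j\|_{\ell^2}$. Together with (2),
$$|T|\le(6n^2)^n\,2^n(2n)^{2n}\,16^n\,a_0\le(6n)^{4n}a_0.$$
The estimate holds at all points of $V$ of norm at most $R$, by invariance. ∎

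**5.3. An integral formula, and the proof of 5.1(2).** By 2.4(1), each $W$-invariant homogeneous polynomial on $\Sigma$ extends to a smooth homogeneous invariant function on $V$, hence to a polynomial. We denote an invariant polynomial and its restriction by the same letter.

Fix $A,B\in V$ and consider the algebraic curve
$$\{(z,\lambda)\in\mathbb C\times\Sigma_{\mathbb C}:\ h(\lambda)=h(A+zB)\text{ for all invariant polynomials }h\}.$$
It is finite over $\mathbb C$, and its fibers are $W$-orbits. Let $\mathcal X$ be its compactified normalization, possibly disconnected, and let $q$ be the degree of $z:\mathcal X\to\mathbb P^1$.

Where $z$ is real, $\lambda$ is real, because $\Sigma$ meets the orbit of $A+zB$. A Puiseux series which is real for all real values of $z$, on all its branches, has no fractional powers. So $z$ is unramified over $\mathbb R$. The same holds over $\infty$, as one sees by considering $\lambda/z$ and $B+z^{-1}A$.

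Define $\Sigma$-valued functions $a,b$ by
$$\lambda=a+zb.$$
For non-real $z$ this means $b=\operatorname{Im}\lambda/\operatorname{Im}z$. By the preceding paragraph, $a$ and $b$ extend smoothly to all of $\mathcal X$, with $b=d\lambda/dz$ over $\mathbb R$. Put $\mu=d\lambda/dz-b$, so that
$$da+z\,db=\mu\,dz.$$
Write $z=z_1+iz_2$ and $\mathcal X^+=\{z_2>0\}$. We claim that, for $r\ge2$,
$$q\,D^rf(A)(B^r)=\sum_{z=0}D^rf(a)(b^r)+\frac{r(r-1)}\pi\int_{\mathcal X^+}D^rf(a)(b^{r-2},\mu,\bar\mu)\,\frac{dz_1\wedge dz_2}{|z|^2}.\tag1$$
On the right only derivatives along $\Sigma$ occur. The measure $|\mu|^2|z|^{-2}dz_1dz_2$ is finite: $\mu=O(|z|)$ near $z=0$, $\mu=O(|z|^{-2})$ near $z=\infty$, and $\mu\,dz$ is smooth elsewhere. So by approximation it suffices to prove (1) for polynomials $f$.

Put
$$F=\sum_{k<r}\frac{z^k}{k!}D^kf(a)(b^k),\qquad\theta=D^rf(a)(b^{r-1},da).$$
Thus $F$ is the Taylor polynomial of $f$ at $a$, evaluated at $\lambda$. Since $d\lambda\wedge dz=0$,
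$$dF\wedge dz=\frac{z^{r-1}}{(r-1)!}\,\theta\wedge dz.$$
Near $z=\infty$ we have $F=O(|z|^{r-1})$. Near $z=0$ we have
$$F=f(A+zB)-\frac{z^r}{r!}D^rf(a)(b^r)+O(|z|^{r+1}).$$
Let $\Delta$ be the left side of (1) minus the sum over $z=0$. Stokes' theorem for $F\,dz/z^{r+1}$ gives
$$\Delta=-\frac r{2\pi i}\lim_{\varepsilon\to0}\int_{|z|>\varepsilon}\theta\wedge\frac{dz}{z^2}.$$

Complex conjugation on $\mathcal X$ preserves $\theta$ and reverses the orientation. With $\psi=\operatorname{Im}(-1/z)=z_2/|z|^2$, it follows that
$$\Delta=-\frac r\pi\lim_{\varepsilon\to0}\int_{\mathcal X^+,\,|z|>\varepsilon}\theta\wedge d\psi=-\frac r\pi\int_{\mathcal X^+}\psi\,d\theta.$$
There is no boundary term, because $\psi=0$ for real $z$ and $da=O(|z|)$ near $z=0$. Now
$$d\theta=-(r-1)D^rf(a)(b^{r-2},da\wedge db).$$
Moreover $da+z_1db=\operatorname{Re}(\mu\,dz)$ and $z_2\,db=\operatorname{Im}(\mu\,dz)$. So every symmetric bilinear form $S$ satisfies
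$$z_2\,S(da\wedge db)=S(\mu,\bar\mu)\,dz_1\wedge dz_2.$$
This proves (1).

Apply (1) to a homogeneous invariant polynomial $h$ of degree $r$. It becomes
$$q\,h(B)=\sum_{z=0}h(b)+\frac1\pi\int_{\mathcal X^+}D^2h(b)(\mu,\bar\mu)\,\frac{dz_1\wedge dz_2}{|z|^2}.$$
This identity also holds in degrees $0$ and $1$. It therefore holds for all invariant polynomials, and by $C^2$-approximation for $h(x)=|x|^r$. For this function $D^2h(b)(\mu,\bar\mu)\ge r|b|^{r-2}|\mu|^2$, so
$$\sum_{z=0}|b|^r+\frac r\pi\int_{\mathcal X^+}|b|^{r-2}|\mu|^2\,\frac{dz_1\wedge dz_2}{|z|^2}\le q\,|B|^r.$$
Inserting this in (1) yields
$$|D^rf(A)(B^r)|\le(r-1)\,|B|^r\sup_\Sigma|D^r(i^*f)|.\qquad∎$$

**5.4. Hilbert–Schmidt operators.** Let $\mathcal V$ be the real Hilbert space of self-adjoint Hilbert–Schmidt operators on $\ell^2(\mathbb N,\mathbb C)$, with the unitary group acting by conjugation. This action is not proper. The diagonal operators form a section $\Sigma=\ell^2(\mathbb N,\mathbb R)$, on which the permutations of $\mathbb N$ act. Let $C_b^\infty$ denote the class of smooth maps all of whose derivatives are bounded on bounded sets.

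**Corollary.** *Pullback to $\Sigma$ is an isomorphism from the basic $p$-forms of class $C^\infty_b$ on $\mathcal V$ onto the permutation invariant $p$-forms of class $C^\infty_b$ on $\Sigma$. The estimate 5.1(1) holds for it.*

*Proof.* Let $V_k\subset\mathcal V$ be the Hermitian $k\times k$ matrices, a polar representation of $U(k)$. A basic form on $\mathcal V$ pulls back to a basic form on each $V_k$, and $\bigcup V_k$ is dense. So injectivity follows from 2.4(1).

Given an invariant form on $\Sigma$, extend its pullback to $\Sigma\cap V_k$ to a basic form $\omega_k$ on $V_k$. By uniqueness, $\omega_{k+1}$ pulls back to $\omega_k$. By 5.1(1), each derivative of $\omega_k$ is bounded on each ball, uniformly in $k$.

These derivatives are therefore Lipschitz on bounded subsets of $\bigcup V_k$, and they extend continuously to $\mathcal V$. Taylor's formula persists under this extension. We obtain a form $\omega$ of class $C_b^\infty$ which extends the given form and satisfies the estimate.

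It is invariant under $\bigcup U(k)$. This subgroup is strongly dense in the unitary group, whose action on $\mathcal V$ is strongly continuous, so $\omega$ is invariant. Finally, a vector $[\xi,X]$ tangent to an orbit is the limit in $\mathcal V$ of the commutators of the $k\times k$ truncations of $\xi$ and $X$. So $\omega$ is horizontal. ∎

**5.5. Remark.** The constant in 3.4 is exponential in $r$ but depends on the representation. The constant in 5.1(1) is independent of the representation but grows faster in $r$. For functions, 5.1(2) has both advantages. We do not know whether, for $p>0$, the constant in 5.1(1) can be replaced by $c_p^{\,r}$.
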